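\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Global classical solutions of a free boundary problem\\ with current reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with a source, in an interval whose right endpoint moves so as to keep the total mass constant. For a source at the origin, Carinci, De Masi, Giardin\`a and Presutti constructed generalized solutions in order to continue the evolution past its possible singularities. We prove that there are no singularities: for every finite initial measure the solution is classical at all positive times and the free boundary is real analytic. Global existence and uniqueness of classical solutions hold in fact for an arbitrary source measure. The free boundary is then always locally Lipschitz, and it is exactly as smooth as the second primitive of the source. We also find the sharp rate of convergence to the stationary state, uniformly in the initial datum. The proof rests on an inequality between the time and space derivatives of the mass distribution function.
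\end{abstract}

\section{Introduction and results}
\label{sec:1}

Suppose that a substance diffuses along a bar. A current reservoir feeds it at rate $j>0$ through the end $r=0$. An absorbing wall at $r=X_t$ is moved so that it takes out exactly as much as comes in. By Fick's law the density $\rho$ and the {\em edge} $X_t$ satisfy
\begin{equation}
\label{fick}
\rho_t=\tfrac12\rho_{rr}\quad\text{in }(0,X_t),\qquad
-\tfrac12\rho_r(0,t)=-\tfrac12\rho_r(X_t,t)=j,\qquad \rho(X_t,t)=0 .
\end{equation}
(Subscripts denote partial derivatives, except that $X_t$ and $Y_t$ are positions at time $t$.) This free boundary problem (FBP) is the continuum description of Brownian particles which are injected at the origin while the rightmost one is removed \cite{book}.

The excess current $-\frac12\rho_r-j$ solves a Stefan problem with no sign condition, and such problems can blow up in finite time \cite{FPHO,HV}. For this reason Carinci, De Masi, Giardin\`a and Presutti \cite{CDGP} introduced generalized solutions of \eqref{fick}. Their main theorem states that these exist globally and are unique, for bounded initial densities with compact support. Compactness of the support was removed in \cite{book}. Both works leave open the regularity of the edge, and with it the existence of a global classical solution. They also propose the problem in which the source is spread along the bar (\cite[\S1.5]{CDGP}, \cite[\S15.1]{book}). Atar \cite{Atar} later proved existence, uniqueness and a hydrodynamic limit on the whole line for very general sources. He uses a weak formulation which avoids the edge altogether.

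In this paper we solve the problem in the classical sense, for all times, all time-independent sources and all initial mass distributions. We determine the exact regularity of the edge and its behavior for large times. In particular the edge in \eqref{fick} is always real analytic for $t>0$.

\subsection{The free boundary problem.}

Let $\R_+=[0,\infty)$ and let $D_x$ be the Dirac mass at $x$. The {\em source} is a non zero, locally finite, positive measure $f$ on $\R_+$. We set
\[
g(r)=f([0,r]),\qquad G(r)=\int_0^r g(r')\,dr',\qquad j=f(\R_+)\in(0,\infty],\qquad a=\inf\operatorname{supp}f .
\]
The {\em initial datum} is a positive measure $\mu$ on $\R_+$ with mass $M\in(0,\infty)$. We write $R(\mu)=\sup\operatorname{supp}\mu\in[0,\infty]$.

The equation to be solved is $\rho_t=\frac12\rho_{rr}+f$ in $(0,X_t)$, with $-\frac12\rho_r(0,t)=f(\{0\})$. Since $G''=f$, it has a pointwise meaning for every $f$ when written in terms of $\rho+2G$.

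\begin{definition}[Admissible pairs]
\label{def:adm}
Let $0<T\le\infty$. The pair $(X,\rho)$ is admissible in $(0,T)$ with initial datum $\mu$ if:
\begin{itemize}
\item[i)] $X:(0,T)\to(0,\infty)$ is continuous, and $\rho$ is continuous and non negative in $\R_+\times(0,T)$ and vanishes for $r\ge X_t$;
\item[ii)] $h:=\rho+2G$ solves $h_t=\frac12h_{rr}$ for $0<r<X_t$, with the Neumann condition $h_r(0,t)=0$;
\item[iii)] $\rho(r,t)\,dr\to\mu$ weakly as $t\to0$.
\end{itemize}
\end{definition}

\begin{definition}[The FBP]
\label{def:fbp}
An admissible pair is a {\em solution} of the FBP if $\int\rho(r,t)\,dr=M$ for all $t\in(0,T)$. A solution is {\em classical} if $X$ is locally Lipschitz, the derivatives $h_t,h_r,h_{rr}$ extend continuously to $\{0\le r\le X_t,\ 0<t<T\}$, and $h_r(X_t,t)=0$.
\end{definition}

\begin{remark}
The last condition reads $-\frac12\rho_r(X_t-,t)=f([0,X_t))$: the outgoing flux equals the rate of injection into the occupied interval. The edge is allowed to enter the support of $f$. Problem \eqref{fick} is the case $f=jD_0$.
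\end{remark}

\begin{theorem}[Existence and uniqueness]
\label{thm:exist}
For any source $f$ and any initial datum $\mu$ the following holds.
\begin{itemize}
\item[(a)] There is a classical solution $(X,\rho)$ in $(0,\infty)$. Any solution in an interval $(0,T)$ with the same initial datum coincides with it.
\item[(b)] $X_t>a$ for all $t>0$, and $X_t\to\max\{a,R(\mu)\}$ as $t\to0$.
\item[(c)] The function $t\mapsto G(X_t)$ is locally of class $C^{1+\beta}$ for every $\beta<\frac12$, and
\begin{equation}
\label{stefan}
\frac{d}{dt}G(X_t)=q(t):=\tfrac14h_{rr}(X_t,t).
\end{equation}
In particular $X\in C^1(0,\infty)$ if $f$ has no atoms in $(a,\infty)$.
\end{itemize}
\end{theorem}

In the next theorem $\mathcal C$ is any one of the classes $C^s$ with $s\ge1$ (H\"older classes when $s$ is not an integer), $C^\infty$, or real analytic.

\begin{theorem}[Optimal regularity of the edge]
\label{thm:reg}
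Let $(X,\rho)$ be the solution of Theorem \ref{thm:exist} and let $t_0>0$.
\begin{itemize}
\item[(a)] If $G$ is of class $\mathcal C$ near $X_{t_0}$, then $X$ is of class $\mathcal C$ near $t_0$.
\item[(b)] If $X$ is of class $\mathcal C$ near $t_0$ and $q(t_0)\ne0$, then $G$ is of class $\mathcal C$ near $X_{t_0}$.
\item[(c)] The edge is of class $\mathcal C$ in $(0,\infty)$ for all initial data if and only if $G$ is of class $\mathcal C$ in $(a,\infty)$. If $f$ has an atom in $(a,\infty)$, there is a solution whose edge has a corner.
\end{itemize}
\end{theorem}

Thus for every source the edge is analytic whenever it lies outside the support of $f$. For general sources the Lipschitz regularity in Definition \ref{def:fbp} cannot be replaced by $C^1$.

\subsection{Quasi-solutions and generalized solutions.}

Uniqueness is a special case of a stability estimate whose constant does not depend on time.

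\begin{theorem}[Stability]
\label{thm:stab}
Let $(X,\rho)$ be the solution with initial datum $\mu$. Let $(Y,u)$ be an admissible pair in $(0,T)$, for the same source, with initial datum $\nu$. Suppose that for some $\eps\ge0$
\[
\sup_{r\ge0}\big|\nu([0,r])-\mu([0,r])\big|\le\eps,\qquad \sup_{0<t<T}\Big|\int u(r,t)\,dr-M\Big|\le\eps .
\]
Then $\big|\int_0^r(u-\rho)(r',t)\,dr'\big|\le\eps$ for all $r\ge0$ and $0<t<T$.
\end{theorem}

Let $f=jD_0$ and let $\rho_0$ be a bounded density with compact support. A quasi-solution with accuracy $\eps$, in the sense of \cite{CDGP}, is an admissible pair with a piecewise $C^1$ edge and two further properties. Its initial density is within $\eps$ of $\rho_0$ in $L^1$, and its mass stays within $\eps$ of its initial value. The generalized solution is the weak limit of quasi-solutions as $\eps\to0$.

\begin{corollary}[Absence of singularities]
\label{cor:fick}
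Let $f=jD_0$. For every initial datum $\mu$ the edge is real analytic in $(0,\infty)$, $\rho$ is $C^\infty$ in $\{0\le r\le X_t,\ t>0\}$, and \eqref{fick} holds pointwise for all $t>0$. If $\mu=\rho_0\,dr$ with $\rho_0$ as above, then $\rho$ is the generalized solution of \cite{CDGP}, and every quasi-solution $u$ with accuracy $\eps$ satisfies $|\int_0^r(u-\rho)|\le2\eps$ for as long as it is defined.
\end{corollary}

In particular the local classical solutions of \cite[Theorem 1.1]{CDGP} extend to all times.

\subsection{Convergence to the stationary state.}

Define $L>a$, $\rho_\infty$ and $\lambda$ by
\begin{equation}
\label{stat}
2\int_0^L r g(r)\,dr=M,\qquad \rho_\infty(r)=2\big(G(L)-G(r)\big)^+,\qquad \lambda=\frac{\pi^2}{2L^2}.
\end{equation}
The pair $(L,\rho_\infty)$ is a stationary solution with mass $M$. For \eqref{fick} we have $L=\sqrt{M/j}$ and $\lambda=\pi^2j/(2M)$. We set $M/j=0$ if $j=\infty$.

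\begin{theorem}[Sharp relaxation]
\label{thm:relax}
Fix the source $f$ and the mass $M$.
\begin{itemize}
\item[(a)] For every $t_*>M/j$ there is $C=C(f,M,t_*)$ such that, for all initial data of mass $M$,
\[
|X_t-L|+\|\rho(\cdot,t)-\rho_\infty\|_\infty\le Ce^{-\lambda t},\qquad t\ge t_* .
\]
\item[(b)] If $0<t\le M/j$, the supremum of $X_t$ over the initial data of mass $M$ is infinite.
\item[(c)] If $\mu\ne\rho_\infty\,dr$, there are an integer $k\ge1$ and $c\ne0$ such that
\[
\lim_{t\to\infty}e^{k^2\lambda t}(X_t-L)=c .
\]
If $\mu=MD_0$ then $k=1$.
\end{itemize}
\end{theorem}

By (b) and (c), neither the threshold $M/j$ nor the rate $\lambda$ in (a) can be improved. For particles confined to a bounded interval and a source at the origin, convergence of the macroscopic profile to a linear one was proved in \cite{super}.

\subsection{Scheme of the proofs}

Section \ref{sec:2} lists the facts about linear parabolic equations that we use. In Section \ref{sec:3} we construct $F(r,t)$, the mass to the right of $r$, as the solution of an obstacle problem.

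The central step is Proposition \ref{prop:key} in Section \ref{sec:4}. It states that $|F_t|\le K|F_r|$ near the edge. Hence the edge has locally bounded speed, and linear theory shows that the solution is classical.

In Section \ref{sec:5} we prove stability and uniqueness by the maximum principle. Theorem \ref{thm:relax} is proved in Section \ref{sec:6}, and Theorem \ref{thm:reg} and Corollary \ref{cor:fick} in Section \ref{sec:7}.

\subsection{Remarks}

\noindent
{\it The Stefan problem}. When $f=jD_0$, the function $F$ solves the oxygen diffusion problem of Crank and Gupta \cite{CG}. The relation between that problem and blow-up in the supercooled Stefan problem is classical \cite{FPHO,HV}; see \cite{Munoz} for recent results. The solutions considered here do not blow up because they have an additional property: $F$ is monotone in $r$, the density being non negative.

\medskip\noindent
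{\it Related regularity results}. Obstacle problems for the cumulative mass give continuous free boundaries for branching Brownian motions with selection \cite{BBP,BBNP}. Continuity is also known for the Atlas model \cite{AB}. The closest result is that of Chen, Chadam and Saunders \cite{CCS} on the inverse first passage problem, which has no source. By a hodograph transformation they prove that the boundary is $C^\infty$ when the survival probability is smooth with negative derivative. For $f=jD_0$ our equation near the edge is of the same type as theirs. The local theory of the parabolic obstacle problem \cite{CPS,BDM,LM} allows for singular points, and its pointwise regularity results assume at least Dini continuity of the right hand side. Here the right hand side is an arbitrary monotone function.

\medskip\noindent
{\it Origin of the methods}. The second step in the proof of Proposition \ref{prop:key} is Caffarelli's directional monotonicity argument \cite{Caf,CPS}. Its smallness hypothesis is usually obtained from a blow-up at a regular point. We obtain it along the whole edge from an $L^1$ estimate. Lemma \ref{lem:nondeg} is a standard barrier argument, cf.\ \cite{BF}. Analyticity in the classical Stefan problem goes back to Friedman \cite{Fr}; we use Angenent's parameter trick \cite{Ang}. The proof of Theorem \ref{thm:relax}(c) uses the Dirichlet quotient method of Agmon and Nirenberg \cite{AN}.

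\medskip\noindent
{\it Time dependent rates}. We do not treat sources or removal rates which vary in time. Without further assumptions the edge can then be very irregular \cite{Atar}.

\section{Parabolic inequalities}
\label{sec:2}

We write $H=\partial_t-\frac12\partial_r^2$. A continuous function $z$ is caloric, subcaloric or supercaloric if, respectively, $Hz=0$, $Hz\le0$ or $Hz\ge0$ in distributions. We use freely the weak and strong maximum principles and Hopf's lemma for such functions. We also need the following standard facts; see \cite{Watson} for (P1), \cite[Chapters VI, VII]{Lieb} for (P2), and \cite[Lemma II.3.3 and Chapter IV]{LSU} for (P3) and (P4). Throughout, $3<p<\infty$.

\begin{itemize}
\item[(P1)] Let $z\ge z_0$ be continuous in an open set. If $z_0$ is subcaloric and $z$ is subcaloric in $\{z>z_0\}$, then $z$ is subcaloric. In particular $z^+$ is subcaloric whenever $z$ is continuous and subcaloric in $\{z>0\}$.

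\item[(P2)] Let $\mathcal R'$ be a compact subset of the interior of a rectangle $\mathcal R''$. There is $C$ such that $\sup_{\mathcal R'}z\le C\|z\|_{L^1(\mathcal R'')}$ for all $z\ge0$ which are subcaloric in the interior of $\mathcal R''$.

\item[(P3)] In the same setting, $\|z\|_{W^{2,1}_p(\mathcal R')}\le C(\|z\|_{L^\infty(\mathcal R'')}+\|Hz\|_{L^\infty(\mathcal R'')})$. On a rectangle, the $W^{2,1}_p$ norm of $z$ controls the parabolic H\"older norms $C^{\alpha,\alpha/2}$ of $z$ and of its space derivative, with $\alpha=1-3/p$.

\item[(P4)] Consider in $(0,1)\times(t_1,t_2)$ the equation
\[
U_t=A_1(t)U_{yy}+A_2(y,t)U_y+\varphi,\qquad U(0,t)=U(1,t)=0,
\]
with $A_1$ positive and Lipschitz in $[t_1,t_2]$ and $A_2$ bounded. For $\varphi\in L^p$ and an initial datum in $C_c^\infty(0,1)$ there is a unique solution in $W^{2,1}_p$. For zero initial datum its norm is at most $C\|\varphi\|_p$.

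If $\varphi=0$ and $\eta>0$, any $W^{2,1}_p$ solution satisfies
\[
\|U\|_{W^{2,1}_p((0,1)\times(t_1+\eta,t_2))}\le C\sup|U|.
\]
The constants depend only on $p$, $\eta$, $t_2-t_1$, the Lipschitz constant of $A_1$ and bounds for $A_1$, $1/A_1$, $A_2$. If moreover $A_1,A_2\in C^{l,l/2}$, with $l>0$ not an integer, then $U\in C^{l+2,l/2+1}([0,1]\times[t_1+\eta,t_2])$.
\end{itemize}

Let $Q_t$ be the semigroup of the heat equation in $\R_+$ with Dirichlet condition at $0$.

\begin{lemma}[Comparison]
\label{lem:comp}
Let $z$ be bounded and continuous in $\R_+\times(0,T)$ and subcaloric in $\{z>0\}$. Suppose that $z(0,t)\le0$, and that $z^+(r,t)\to0$ as $t\to0$ for almost every $r$. Then $z\le0$.
\end{lemma}

\pf By (P1), $z^+$ is subcaloric. It is bounded and vanishes at $r=0$. Hence $z^+(\cdot,t)\le Q_{t-s}z^+(\cdot,s)$ for $0<s<t$. The right hand side vanishes as $s\to0$ by dominated convergence. \qed

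\section{Construction of the mass distribution}
\label{sec:3}

Let $F_0(r)=\mu((r,\infty))$ and $F^0(\cdot,t)=M-Q_t(M-F_0)$. Thus $F^0$ is caloric, $0\le F^0\le M$, $F^0(0,t)=M$, and $F^0(r,t)\to F_0(r)$ as $t\to0$ at every continuity point $r>0$ of $F_0$. A Brownian motion started at $r$ reaches $r-d$ before time $t$ with probability at most $e^{-d^2/2t}$. Therefore
\begin{equation}
\label{tail}
F^0(r,t)\le F_0(r-d)+Me^{-d^2/2t},\qquad 0<d<r .
\end{equation}

\begin{proposition}[The obstacle problem]
\label{prop:obs}
There is a continuous function $F:\R_+\times(0,\infty)\to[0,M]$ with the following properties.
\begin{itemize}
\item[i)] $F(0,t)=M$. On each compact rectangle of $\R_+\times(0,\infty)$ the $W^{2,1}_p$ norm of $F$ is bounded by a constant which depends on $\mu$ only through $M$.
\item[ii)] $-g\le HF\le0$ almost everywhere, and $HF=-g$ in $\{F>0\}$.
\item[iii)] $0\le F^0-F\le(g(r+1)+M)t$. If $j<\infty$, also $F^0-F\le j\int_0^tQ_s1\,ds$.
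\item[iv)] $F$ is non increasing in $r$.
\end{itemize}
\end{proposition}

\pf Let $g_n=\min\{g,n\}$ and $\chi_n(x)=\min\{nx^+,1\}$. By Picard iteration there is a solution of
\begin{equation}
\label{pen}
F^{(n)}(\cdot,t)=F^0(\cdot,t)-\int_0^tQ_{t-s}\big[g_n\,\chi_n(F^{(n)}(\cdot,s))\big]\,ds .
\end{equation}
It is continuous for $t>0$, it satisfies $HF^{(n)}=-g_n\chi_n(F^{(n)})$, and $0\le F^0-F^{(n)}\le nt$. Lemma \ref{lem:comp} applied to $-F^{(n)}$ gives $F^{(n)}\ge0$.

We apply (P3) to the odd extension in $r$ of $F^{(n)}-M$. This gives the bound in i) uniformly in $n$. Hence a subsequence converges locally uniformly to a function $F$ which satisfies i) and ii).

Fix $r_0\ge0$. The function $z=F^0-F^{(n)}$ is at most $M$ and vanishes at $r=0$ and at $t=0$. It satisfies $Hz\le g(r_0+1)$ for $r<r_0+1$. By the maximum principle in $[0,r_0+1]$,
\[
z(r,t)\le g(r_0+1)t+M\big((r-r_0)^2+t\big).
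\]
Taking $r=r_0$ gives the first bound in iii). The second one is immediate from \eqref{pen}. In particular $F(r,t)\to F_0(r)$ as $t\to0$ for almost every $r$.

Finally let $z(r,t)=F(r+\eta,t)-F(r,t)$, with $\eta>0$. Where $z>0$ we have $F(r+\eta,t)>0$, so that $Hz\le-g(r+\eta)+g(r)\le0$. Lemma \ref{lem:comp} gives iv). \qed

\medskip

From now on we set
\[
X_t=\sup\{r:F(r,t)>0\},\qquad \rho=-F_r,\qquad \Omega=\{(r,t):t>0,\ 0<r<X_t\}.
\]
By continuity of $F$, the function $X$ is positive and lower semicontinuous. By (P3), $\rho$ is continuous. It is non negative and it vanishes for $r\ge X_t$.

\begin{lemma}[Upper bound on the edge]
\label{lem:nondeg}
Let $0<\tau<t_0$, $b\ge0$ and $0<m<g(b)\tau$. If $F\le m$ in $[b,\infty)\times[t_0-\tau,t_0]$, then
\[
X_{t_0}\le b+\ell,\qquad\text{where}\quad \ell^2=\frac{m\tau}{g(b)\tau-m}.
\]
\end{lemma}

\pf In $[b,b+2\ell]\times[t_0-\tau,t_0]$ consider
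\[
z=F-m\Big(\frac{t_0-t}{\tau}+\frac{(r-b-\ell)^2}{\ell^2}\Big).
\]
Then $z\le0$ on the parabolic boundary. Where $z>0$ we have $F>0$, hence $Hz=-g+m/\tau+m/\ell^2=-g+g(b)\le0$. Thus $z\le0$, and $F(b+\ell,t_0)=0$. \qed

\begin{lemma}[First properties]
\label{lem:first}
The edge is locally bounded in $(0,\infty)$ and satisfies part (b) of Theorem \ref{thm:exist}. Moreover $\int\rho(r,t)\,dr=M$, $\rho(r,t)\,dr\to\mu$ weakly as $t\to0$, and $\rho(r,t)>0$ for $0\le r<X_t$.
\end{lemma}

\pf Let $0<t_1<t_2$ and $\tau=t_1/2$. By \eqref{tail}, $F\le g(b)\tau/2$ in $[b,\infty)\times(0,t_2]$ if $b>a$ is large enough. Lemma \ref{lem:nondeg} with $m=g(b)\tau/2$ gives $X_t\le b+\sqrt\tau$ in $[t_1,t_2]$. Hence $\rho(\cdot,t)$ has mass $F(0,t)=M$. Its distribution function $M-F(\cdot,t)$ converges almost everywhere to that of $\mu$, which gives the weak convergence.

In $\Omega$ we have $H\rho=f\ge0$. By the strong maximum principle, the zero set of $\rho(\cdot,t)$ is open and closed in $(0,X_t)$. It is empty because $M>0$. The function $M-F$ is therefore positive for $r>0$. It is supercaloric and vanishes at $r=0$, so Hopf's lemma gives $\rho(0,t)>0$.

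If $a=0$ we already know that $X_t>a$. If $a>0$, then $F$ is caloric for $0<r<a$, hence positive there, and $X_t\ge a$. If $X_t=a$, Hopf's lemma would give $\rho(a,t)>0$, whereas $\rho(X_t,t)=0$. Thus $X_t>a$.

If $0<r<R(\mu)$ is a continuity point of $F_0$, then $F(r,t)\to F_0(r)>0$ as $t\to0$. Hence $\liminf_{t\to0}X_t\ge\max\{a,R(\mu)\}$. If $b>\max\{a,R(\mu)\}$, then \eqref{tail} gives $F\le g(b)t/4$ in $[b,\infty)\times(0,t]$ for small $t$. Lemma \ref{lem:nondeg} with $\tau=t/2$ gives $X_t\le b+\sqrt{t/2}$. \qed

\section{Existence of classical solutions}
\label{sec:4}

The function $F-M-2\int_0^rG$ is caloric in $\Omega$ and vanishes at $r=0$. By odd reflection it is smooth in $\{0\le r<X_t\}$. Its $r$-derivative is $-h$, where $h=\rho+2G$. Hence $h$ satisfies ii) of Definition \ref{def:adm}. Moreover
\begin{equation}
\label{defv}
v:=F_t=-\tfrac12h_r
\end{equation}
is smooth in $\{0\le r<X_t\}$, caloric in $\Omega$, and zero at $r=0$. It remains to study the solution at the edge.

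\subsection{The key inequality}

\begin{proposition}
\label{prop:key}
Let $I\subset(0,\infty)$ be a compact interval. There is $K<\infty$ such that
\begin{equation}
\label{key}
|X_t-X_s|\le K|t-s|,\qquad |v(r,t)|\le K\rho(r,t),\qquad\text{for } s,t\in I,\quad 0\le r<X_t .
\end{equation}
\end{proposition}

\pf By Lemma \ref{lem:first} and lower semicontinuity we can choose $r_1,r_2$ with
\[
a<r_1<\min_IX\le\sup_IX<r_2 .
\]
Let $\mathcal R=[r_1,r_2]\times I$. For small $\ell>0$ the cylinders
\[
\mathcal Q(r_0,t_0)=[r_0-\ell,r_0+\ell]\times[t_0-\ell^2,t_0],\qquad (r_0,t_0)\in\mathcal R,
\]
fill a compact rectangle $\mathcal R'\subset(a,\infty)\times(0,\infty)$. Take a compact rectangle $\mathcal R''\subset(a,\infty)\times(0,\infty)$ which contains $\mathcal R'$ in its interior. Let $\gamma>0$ be the minimum of $g$ on $\mathcal R''$.

For $K>0$, $\sigma=\pm1$ and $\tau>0$ small, define on $\mathcal R''$
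\[
z(r,t)=\frac{(1+\tau)F(r,t)-F(r-K\tau,t+\sigma\tau)}{\tau}.
\]
Clearly $z\le0$ where $F=0$. Where $F>0$, Proposition \ref{prop:obs} ii) and the monotonicity of $g$ give
\begin{equation}
\label{Hz}
Hz\le\frac{-(1+\tau)g(r)+g(r-K\tau)}{\tau}\le-g(r)\le-\gamma .
\end{equation}

\medskip\noindent
{\em Step 1: $z^+$ is small.} By \eqref{Hz} and (P1), $z^+$ is subcaloric. By (P2),
\[
\sup_{\mathcal R'}z^+\le C_0\|z^+\|_{L^1(\mathcal R'')},
\]
with $C_0$ independent of $K$, $\sigma$ and $\tau$. Since $F$ is a Sobolev function, $z\to F-K\rho-\sigma F_t$ in $L^1(\mathcal R'')$ as $\tau\to0$. Therefore
\[
\limsup_{\tau\to0}\ \sup_{\mathcal R'}z^+\le C_0\int_{\mathcal R''}\big(F+|F_t|-K\rho\big)^+\,dr\,dt .
\]
On $\{F=0\}$ we have $F_t=0$ almost everywhere, so the integrand vanishes there. On $\{F>0\}$ we have $\rho>0$, so the integrand tends to $0$ as $K\to\infty$. It is dominated by $F+|F_t|\in L^1(\mathcal R'')$. We can thus fix $K$, and then $\tau_0>0$, so that
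\begin{equation}
\label{small}
z\le\tfrac12\gamma\ell^2\quad\text{in }\mathcal R',\qquad\text{for }\sigma=\pm1,\quad 0<\tau\le\tau_0 .
\end{equation}

\medskip\noindent
{\em Step 2: $z\le0$ in $\mathcal R$.} Fix $(r_0,t_0)\in\mathcal R$. In $\mathcal Q(r_0,t_0)$ consider
\[
\tilde z=z-\tfrac12\gamma\big((r-r_0)^2+t_0-t\big).
\]
By \eqref{small}, $\tilde z\le0$ on the parabolic boundary. Where $\tilde z>0$ we have $F>0$, and then $H\tilde z=Hz+\gamma\le0$ by \eqref{Hz}. Hence $z(r_0,t_0)=\tilde z(r_0,t_0)\le0$.

\medskip\noindent
{\em Step 3: conclusion.} We have shown that
\begin{equation}
\label{cone}
F(r,t)\le F(r-K\tau,t\pm\tau),\qquad (r,t)\in\mathcal R,\quad 0<\tau\le\tau_0 .
\end{equation}
If $t\in I$ and $r_1\le r<X_t$, the left hand side is positive, so that $r-K\tau<X_{t\pm\tau}$. Letting $r\uparrow X_t$ gives $X_t\le X_{t\pm\tau}+K\tau$. This proves the first inequality in \eqref{key}.

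Differentiating \eqref{cone} at $\tau=0$ gives the second inequality for $r_1\le r<X_t$. On $[0,r_1]\times I$ the function $v$ is bounded and $\rho$ has a positive minimum. Hence the inequality holds there too after increasing $K$. \qed

\subsection{The equation of the edge}

By \eqref{key}, $v$ is continuous up to the edge and vanishes on it. The function $V(y,t)=v(yX_t,t)$ is then continuous in $[0,1]\times(0,\infty)$ and solves
\begin{equation}
\label{eqV}
V_t=\frac{1}{2X_t^2}V_{yy}+\frac{\dot X_t}{X_t}\,yV_y,\qquad V(0,t)=V(1,t)=0 .
\end{equation}

\begin{proposition}
\label{prop:classical}
For all $p$ and $0<t_1<t_2$, $V\in W^{2,1}_p((0,1)\times(t_1,t_2))$. The pair $(X,\rho)$ is a classical solution and satisfies part (c) of Theorem \ref{thm:exist}.
\end{proposition}

\pf By Proposition \ref{prop:key}, (P4) applies to \eqref{eqV}. Let $V_n$ be the $W^{2,1}_p$ solutions whose data at time $t_1/2$ belong to $C_c^\infty(0,1)$ and converge uniformly to $V(\cdot,t_1/2)$. In the variables $(r,t)$ the difference $V_n-V$ is caloric and continuous up to the boundary. It vanishes at $r=0$ and at $r=X_t$. Hence $V_n\to V$ uniformly. By (P4) the $V_n$ are bounded in $W^{2,1}_p((0,1)\times(t_1,t_2))$, so $V$ belongs to this space.

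By (P3), $V_y$ is H\"older continuous in $t$ with any exponent less than $\frac12$, up to $y=0$ and $y=1$. Thus $h_r=-2v$ and $h_t=\frac12h_{rr}=-v_r$ are continuous up to the edge, and $h_r(X_t,t)=0$. Together with Lemma \ref{lem:first} this shows that $(X,\rho)$ is a classical solution. Moreover
\begin{equation}
\label{defq}
q(t)=-\tfrac12v_r(X_t,t)=-\frac{V_y(1,t)}{2X_t}
\end{equation}
is locally of class $C^\beta$ for all $\beta<\frac12$.

For small $\eta>0$ the function $t\mapsto h(X_t-\eta,t)$ is Lipschitz in $[t_1,t_2]$. Its derivative is $-v_r-2\dot X_tv$ evaluated at $(X_t-\eta,t)$, which converges to $2q(t)$ in $L^\infty$ as $\eta\to0$. Since $h(X_t,t)=2G(X_t)$, this proves \eqref{stefan}. If $f$ has no atoms in $(a,\infty)$, then $G$ is $C^1$ there with positive derivative, and so $X\in C^1$. \qed

\medskip

The following solutions will be used to prove that our results are sharp.

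\begin{lemma}[Mass initially at the origin]
\label{lem:dirac}
If $\mu=MD_0$, then $v>0$ in $\Omega$ and $q(t)>0$ for all $t>0$.
\end{lemma}

\pf Here $F_0=0$. Lemma \ref{lem:comp} applied to $F(r,t)-F(r,t+\tau)$ shows that $F$ is non decreasing in $t$, so $v\ge0$. Suppose that $v(r_0,t_0)=0$ at a point of $\Omega$. By the strong maximum principle $v=0$ in $\Omega\cap\{t\le t_0\}$. Then $F(r,t_0)=F_0(r)=0$ for $r>0$, which contradicts $X_{t_0}>0$. Hence $v>0$.

Let $K$ be a Lipschitz constant of $X$ near $t_0$. For $t<t_0$ close to $t_0$, the region $0<r<X_{t_0}-K(t_0-t)$ is contained in $\Omega$. Hopf's lemma in this region gives $v_r(X_{t_0},t_0)<0$. \qed

\section{Stability and uniqueness}
\label{sec:5}

In this section $(X,\rho)$ is the classical solution constructed above.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:stab}.} Let
\[
P=M-F,\qquad \tilde P(r,t)=\int_0^ru(r',t)\,dr',\qquad m(t)=\int u(r,t)\,dr .
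\]
By Proposition \ref{prop:obs}, $HP\le g$, with equality in $\{P<M\}$. We claim that likewise
\begin{equation}
\label{HP}
H\tilde P\le g\quad\text{in }(0,\infty)\times(0,T),\qquad H\tilde P=g\quad\text{for }0<r<Y_t .
\end{equation}
Put $\tilde h=u+2G$. The distribution $\Lambda=H\tilde P-g=H\int_0^r\tilde h$ vanishes for $0<r<Y_t$, by ii) of Definition \ref{def:adm}. The function $2G$ is convex, hence subcaloric. We have $\tilde h\ge2G$, and $\tilde h$ is caloric where $\tilde h>2G$. By (P1), $\partial_r\Lambda=H\tilde h\le0$. Thus $\Lambda$ is non increasing in $r$ and vanishes near $r=0$, so $\Lambda\le0$. This proves \eqref{HP}.

Let $z=\tilde P-P-\eps$. Where $z>0$ we have $P<m(t)-\eps\le M$, so that $HP=g$ and $Hz\le0$. The other hypotheses of Lemma \ref{lem:comp} follow from the assumptions on $\nu$ and $m(t)$. Hence $z\le0$.

Let now $z=P-\tilde P-\eps$. Where $z>0$ we have $\tilde P<M-\eps\le m(t)$. This forces $r<Y_t$, so that $H\tilde P=g$ and $Hz\le0$. Again $z\le0$. \qed

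\medskip\noindent
{\bf Proof of Theorem \ref{thm:exist}.} Existence and parts (b) and (c) are contained in Lemma \ref{lem:first} and Proposition \ref{prop:classical}. Let $(Y,u)$ be any solution with initial datum $\mu$. Theorem \ref{thm:stab} with $\eps=0$ gives $u=\rho$. The function $u$ is supercaloric for $0<r<Y_t$ and has positive mass, so it is positive there by the strong maximum principle. Hence $Y_t=\sup\{r:u(r,t)>0\}=X_t$. \qed

\section{Proof of Theorem \ref{thm:relax}}
\label{sec:6}

By \eqref{defv}, $\rho_r=-2(g+v)$ in $(0,X_t)$. We integrate this identity, first as it is and then after multiplying by $r$. Using $\int\rho=M$ and \eqref{stat} we get
\begin{equation}
\label{ident}
\rho(r,t)=2\int_r^{X_t}(g+v)\,dr'\quad(r\le X_t),\qquad \int_L^{X_t}rg(r)\,dr=-\int_0^{X_t}r\,v(r,t)\,dr .
\end{equation}
The function $x\mapsto\int_0^xrg$ is convex, vanishes at $0$ and equals $M/2$ at $L$. Hence $|\int_L^xrg|\ge\frac M{2L}|x-L|$ for all $x\ge0$. Let $E(t)$ be the norm of $v(\cdot,t)$ in $L^2(0,X_t)$. Then \eqref{ident} gives
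\begin{equation}
\label{byE}
|X_t-L|\le\frac{2L}{M}X_t^{3/2}E(t),\qquad
\|\rho(\cdot,t)-\rho_\infty\|_\infty\le2|G(X_t)-G(L)|+2X_t^{1/2}E(t).
\end{equation}
Since $v$ vanishes at both endpoints, $\frac d{dt}E^2=-\int_0^{X_t}v_r^2\le-\pi^2X_t^{-2}E^2$. Therefore
\begin{equation}
\label{decay}
E(t)\le E(s)\exp\Big(-\int_s^t\frac{\pi^2}{2X_{t'}^2}\,dt'\Big),\qquad 0<s<t .
\end{equation}

\subsection{The uniform estimate (proof of (a) and (b)).}

Here all constants depend only on $f$, $M$ and $t_*$. Since $t_*>M/j$, we can choose $\tau<t_*$ and $b$ with $g(b)\tau>M$. Lemma \ref{lem:nondeg} with $m=M$ gives $X_t\le\bar X$ for all $t>\tau$, with $\bar X$ independent of $\mu$.

By Proposition \ref{prop:obs} i), the integral of $E^2$ over $[(\tau+t_*)/2,t_*]$ is bounded by a constant. As $E$ is non increasing, $E(t_*)\le C$. By \eqref{decay} and \eqref{byE},
\[
|X_t-L|\le C\exp\big(-\pi^2t/(2\bar X^2)\big),\qquad t\ge t_* .
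\]
Now $X_t^{-2}\ge L^{-2}-2L^{-3}|X_t-L|$ by convexity, and the last term is integrable in time. A second application of \eqref{decay} gives
\begin{equation}
\label{sharpE}
E(t)\le Ce^{-\lambda t},\qquad t\ge t_* .
\end{equation}
Part (a) follows from \eqref{byE}.

For (b), let $j<\infty$ and $0<t\le M/j$, and fix $r>0$. Take $\mu=MD_n$ and let $n\to\infty$. Then $F^0(r,t)\to M$. Since $Q_s1(r)<1$, Proposition \ref{prop:obs} iii) gives $\liminf_nF(r,t)>M-jt\ge0$. Hence $X_t>r$ for large $n$. \qed

\subsection{The asymptotics of the edge (proof of (c)).}

Constants may now depend on $\mu$. If $v\equiv0$, then \eqref{byE} gives $\rho(\cdot,t)=\rho_\infty$ for all $t>0$, so that $\mu=\rho_\infty\,dr$. We may thus fix $t_1>0$ with $E(t_1)>0$.

\medskip\noindent
{\em Step 1: decay of the speed.} By \eqref{key}, $|v|\le K\rho$ at time $t_1$. The functions $K\rho\pm v$ are supercaloric in $\Omega$ and non negative at $r=0$ and at $r=X_t$. Hence $|v|\le K\rho$ for all $t\ge t_1$. Dividing by $X_t-r$ and letting $r\uparrow X_t$ gives $|q(t)|\le Kg(X_t-)$. By \eqref{stefan}, for almost every $t\ge t_1$,
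\[
|\dot X_t|\le\frac{|q(t)|}{g(X_t-)}\le K .
\]
Since $X_t>a$ and $X_t\to L>a$, both $X_t$ and $g(X_t-)$ are bounded and bounded away from $0$ for $t\ge t_1$. Thus the constants in (P4) for \eqref{eqV} are uniform over time intervals of unit length.

The function $|v|$, extended by $0$ beyond the edge and evenly in $r$, is subcaloric by (P1). So (P2) and \eqref{sharpE} give $\sup_r|v(r,t)|\le Ce^{-\lambda t}$ for large $t$. By (P4), (P3) and \eqref{defq} the same bound holds for $|q(t)|$. Hence $|\dot X_t|\le Ce^{-\lambda t}$ for almost every $t\ge t_1$.

\medskip\noindent
{\em Step 2: the Dirichlet quotient.} We use the new time $s=\int_{t_1}^tX_{t'}^{-2}\,dt'$. By part (a), $s-t/L^2$ has a finite limit as $t\to\infty$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,1)$. Let $A=-\frac12\partial_y^2$ with Dirichlet conditions; its eigenvalues are $\lambda_k=k^2\pi^2/2$. Equation \eqref{eqV} becomes
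\[
V_s=-AV+\varphi,\qquad \varphi=\omega(s)\,yV_y,\qquad |\omega(s)|=|X_t\dot X_t|\le Ce^{-\pi^2s/2}.
\]
As long as $V\ne0$, put $N=(AV,V)/\|V\|^2$. It is absolutely continuous by Proposition \ref{prop:classical}, and $\|\varphi\|^2\le2\omega^2N\|V\|^2$. Since $(AV-NV,V)=0$,
\[
\frac{dN}{ds}=\frac{2\big(-\|AV-NV\|^2+(AV-NV,\varphi)\big)}{\|V\|^2}\le\frac{\|\varphi\|^2}{2\|V\|^2}\le\omega^2N .
\]
Thus $N$ is bounded. Consequently $\frac d{ds}\log\|V\|\ge-N-|\omega|\sqrt{2N}\ge-C$. It follows that $V$ never vanishes and that
\[
\kappa:=\liminf_{s\to\infty}\big(-s^{-1}\log\|V(s)\|\big)\in[0,\infty).
\]

\medskip\noindent
{\em Step 3: the leading mode.} We have $\|\varphi\|\le C|\omega|\,\|V\|\le Ce^{-(\kappa+2)s}$, because $\pi^2/2>2$. Let $V_k$ and $\varphi_k$ be the coefficients of $V$ and $\varphi$ in the basis $\sin(k\pi y)$. If $\lambda_k<\kappa+1$, there is a constant $c_k$ such that
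\[
V_k(s)=c_ke^{-\lambda_ks}-\int_s^\infty e^{-\lambda_k(s-s')}\varphi_k(s')\,ds'=c_ke^{-\lambda_ks}+O(e^{-(\kappa+2)s}).
\]
By Duhamel's formula, the projection of $V$ on all the remaining modes has norm $O(e^{-(\kappa+1)s})$. By the definition of $\kappa$, some $c_k$ with $\lambda_k<\kappa+1$ is non zero. For the first such $k$,
\[
e^{\lambda_ks}V(\cdot,s)\to c_k\sin(k\pi y)\quad\text{in }L^2(0,1).
\]
Now $\int_0^1y\sin(k\pi y)\,dy=(-1)^{k+1}/(k\pi)\ne0$, and $\lambda_ks-k^2\lambda t$ has a finite limit. By \eqref{ident}, $e^{k^2\lambda t}\int_L^{X_t}rg$ converges to some $c'\ne0$. Hence $X_t-L$ has eventually the sign of $c'$. The claim follows with $c=c'/(Lg(L))$ if $c'>0$ and $c=c'/(Lg(L-))$ if $c'<0$.

If $\mu=MD_0$, then $V\ge0$ by Lemma \ref{lem:dirac}, and this forces $k=1$. \qed

\section{Proof of Theorem \ref{thm:reg} and Corollary \ref{cor:fick}}
\label{sec:7}

All statements in the first two subsections are local, near $t_0$ and $X_{t_0}$.

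\subsection{Finite and infinite smoothness.}

We first observe that for every $s\ge1$
\begin{equation}
\label{gain}
X\in C^s\quad\Longrightarrow\quad G\circ X\in C^{s+1/4}.
\end{equation}
For $s=1$ this is part (c) of Theorem \ref{thm:exist}. If $s>1$, the coefficients of \eqref{eqV} belong to $C^{l,l/2}$ for every non integer $0<l<2(s-1)$. By (P4), $V_y(1,\cdot)\in C^{(l+1)/2}$. By \eqref{defq}, $q\in C^{s'}$ for every $s'<s-\frac12$. Then \eqref{gain} follows from \eqref{stefan}.

Suppose that $G\in C^s$. Since $G'=g>0$ near $X_{t_0}$, also $G^{-1}\in C^s$. We write $X=G^{-1}\circ(G\circ X)$. This gives first $X\in C^1$. By \eqref{gain}, $X\in C^{s'}$ then implies $X\in C^{\min\{s,s'+1/4\}}$. After finitely many steps $X\in C^s$.

Conversely, suppose that $X\in C^s$ and $q(t_0)\ne0$. Since $G$ is locally Lipschitz, \eqref{stefan} shows that $\dot X_{t_0}\ne0$. Thus $G=(G\circ X)\circ X^{-1}\in C^s$ by \eqref{gain}.

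This proves (a) and (b) for $C^s$ and for $C^\infty$. By (P4), $V$ is $C^\infty$ up to $y=0$ and $y=1$ whenever $X$ is $C^\infty$.

\subsection{Analyticity.}

Suppose that $G$ is analytic near $X_{t_0}$. We already know that $U^*=(V,X)$ is smooth for $t$ in an open interval $J\ni t_0$. By \eqref{stefan}, \eqref{eqV} and \eqref{defq} it solves the autonomous system $\partial_tU^*=\mathcal A(U^*)$, where
\[
\mathcal A(V,X)=\Big(\frac{V_{yy}}{2X^2}+\frac BX\,yV_y,\ B\Big),\qquad B=-\frac{V_y(1,\cdot)}{2Xg(X)} .
\]
Let $T>0$ be small and $t_1=t_0-T/2$. For $\theta$ near $1$ put $U_\theta(t)=U^*(t_1+\theta t)$, $0\le t\le T$. Then $\partial_tU_\theta=\theta\mathcal A(U_\theta)$.

Let $\mathbb E$ be the space of pairs $(W,\xi)\in W^{2,1}_p((0,1)\times(0,T))\times W^1_p(0,T)$ which vanish at $t=0$ and have $W=0$ at $y=0,1$. Let $\mathbb F=L^p((0,1)\times(0,T))\times L^p(0,T)$. Extending by zero to negative times and using (P3), we have
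\begin{equation}
\label{emb}
\|W_y\|_\infty+\|\xi\|_\infty\le C\|(W,\xi)\|_{\mathbb E},
\end{equation}
with $C$ independent of $T\le1$. By \eqref{emb} and the analyticity of $g$, the map
\[
\Psi(\theta,Z)=\partial_t(U_1+Z)-\theta\mathcal A(U_1+Z)
\]
is analytic from a neighborhood of $(1,0)$ in $\R\times\mathbb E$ to $\mathbb F$. It vanishes at $(1,0)$, and its derivative in $Z$ there is
\[
(W,\xi)\mapsto\Big(W_t-\frac{W_{yy}}{2X_{t_1+t}^2},\ \dot\xi\Big)+\mathcal B(W,\xi).
\]
Since $U^*$ is smooth, $\mathcal B(W,\xi)$ is bounded pointwise by $C(\|W_y\|_\infty+\|\xi\|_\infty)$. By \eqref{emb} the norm of $\mathcal B:\mathbb E\to\mathbb F$ is at most $CT^{1/p}$. The first term is invertible by (P4). Its inverse is bounded uniformly in $T$, as one sees by extending the right hand side by zero to a fixed subinterval of $J$. We fix $T$ so small that the derivative is invertible.

By the analytic implicit function theorem, the zeros of $\Psi$ near $(1,0)$ form an analytic curve $\theta\mapsto Z_\theta$. On the other hand $\Psi(\theta,U_\theta-U_1)=0$, and $U_\theta-U_1\to0$ in $\mathbb E$ as $\theta\to1$. Hence $Z_\theta=U_\theta-U_1$ for $\theta$ near $1$. Evaluating the second component at time $T/2$ shows that $\theta\mapsto X_{t_1+\theta T/2}$ is analytic near $\theta=1$. Thus $X$ is analytic near $t_0$, which proves (a).

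Conversely, suppose that $X$ is analytic near $t_0$, so that $V$ is smooth. The function $V(y,t_1+\theta t)$ solves the linear equation obtained from \eqref{eqV} by evaluating the coefficients at time $t_1+\theta t$ and multiplying them by $\theta$. These coefficients are analytic in $\theta$ with values in $L^\infty$. At $\theta=1$ the operator is invertible by (P4). The same argument, with the unknown $W$ alone, shows that $\theta\mapsto V_y(1,t_1+\theta T/2)$ is analytic. Hence $q$ and $G\circ X$ are analytic near $t_0$. If $q(t_0)\ne0$, then $G=(G\circ X)\circ X^{-1}$ is analytic near $X_{t_0}$. This proves (b).

\subsection{Conclusion of the proofs}

\noindent
{\bf Proof of (c) of Theorem \ref{thm:reg}.} The ``if'' part follows from (a), since $X_t>a$. For the converse, fix $r>a$. Take $\mu=MD_0$, with $M$ so large that $L>r$. By Theorems \ref{thm:exist}(b) and \ref{thm:relax}(a), the edge tends to $a$ as $t\to0$ and to $L$ as $t\to\infty$. Hence $X_{t_0}=r$ for some $t_0>0$, and $q(t_0)>0$ by Lemma \ref{lem:dirac}. If $X$ is of class $\mathcal C$, then so is $G$ near $r$, by (b).

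If $r$ is an atom of $f$, then \eqref{stefan} shows that the left and right derivatives of $X$ at $t_0$ are $q(t_0)/g(r-)$ and $q(t_0)/g(r)$. They are different. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{cor:fick}.} Here $a=0$ and $G(r)=jr$, so $X$ is analytic by Theorem \ref{thm:reg}. Then $V$ is smooth up to the boundary, and so is $\rho$ by \eqref{ident}. The conditions in Definitions \ref{def:adm} and \ref{def:fbp} reduce to \eqref{fick}.

A quasi-solution with accuracy $\eps$ satisfies the hypotheses of Theorem \ref{thm:stab} with $2\eps$ in place of $\eps$. This gives the stated bound. Hence every sequence of quasi-solutions with accuracy tending to $0$ converges weakly to $\rho$. Such sequences exist by \cite[Theorem 1.2(a)]{CDGP}, so $\rho$ is the generalized solution. \qed

\end{document}
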